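# Estimation of Expected Persistence Diagrams: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expected persistence diagram (EPD) summarizes a random persistence diagram by a deterministic measure. Divol and Lacombe bounded the rate at which the average of $n$ independent diagrams approaches it for the loss $\mathrm{OT}_p^p$. We give a short, self-contained proof. A greedy matching bounds the loss by the $L^1$ norm of a linear statistic, and a single variance computation controls this statistic at all scales at once. For $p=1$, the same computation applies to an integral over a cone. The published bound turns out to omit a factor $\sqrt{\log n}$ for two borderline families of exponents. We prove the bound for all other exponents. For these two families, we give counterexamples and the exact rate.

## 1. Introduction

Topological data analysis describes a point cloud, a graph or a function through the components, loops and cavities that it shows at different scales. These features are recorded in a *persistence diagram* (PD), a multiset of points lying above the diagonal of the plane (Edelsbrunner & Harer, 2010). Diagrams are compared with the *optimal partial transport* metrics $\mathrm{OT}_p$, for which the diagonal is an unlimited reservoir of mass.

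**Statistics with PDs.** Once viewed as measures, diagrams can be averaged. The average $\overline\mu_n$ of $n$ independent diagrams of law $P$ estimates the *expected persistence diagram* $\mathbf E(P)$ of Chazal & Divol (2018). Let $1\le p<\infty$ and $0\le q<p$, and suppose that the diagrams lie in a box of size $L$ and have total $q$-persistence at most $M$. The main estimation result of Divol & Lacombe (2021a, Theorem 1) states that

$$
\mathbb E\big[\mathrm{OT}_p^p(\overline\mu_n,\mathbf E(P))\big]\le c\,ML^{p-q}\left(\frac1{n^{1/2}}+\frac{a_p(n)}{n^{p-q}}\right), \tag{1.1}
$$

where $c=c(p,q)$, $a_1(n)=\log n$, and $a_p(n)=1$ for $p>1$.

Their proof cuts the box into infinitely many strips and normalizes both measures on each strip. It applies a multiscale lemma of Singh & Póczos (2018) in every strip, undoes the normalization, and estimates a double sum over strips and scales.

**Contributions.** We give a proof without strips, conditional measures or an imported multiscale lemma. Its main point is to use the persistence constraint globally. We map each point $x$ to a vector of a Hilbert space whose norm is at most a multiple of $\|x-\partial\Omega\|^q$. Bounded total persistence then makes each diagram a bounded vector, and the variance of an average of such vectors is $O(1/n)$.

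The bound (1.1) cannot be proved for all exponents, because it is false when

$$
p=1,\ \ q<\tfrac12,\qquad\text{or}\qquad p>1,\ \ q=p-\tfrac12. \tag{1.2}
$$

Theorem 1 proves (1.1) in every other case, and removes its logarithm when $p=1$ and $q>1/2$. In the cases (1.2) it gives the rate $\sqrt{\log n/n}$, which Proposition 2 shows to be exact. Proposition 3 recovers the minimax lower bound by a two-point argument. Complete proofs are in the supplementary material below.

**Related Work.** Bounding transport costs through nested partitions is classical (Dudley, 1969; Fournier & Guillin, 2015; Weed & Bach, 2019). Zighem (2026) gives a version without grids, whose terms are also estimated one scale at a time. Chen & Wang (2021) approximate $\mathrm{OT}_1$ between finite diagrams by greedy matching in a quadtree from which the cells meeting the diagonal are removed. Our Lemma 2 is that construction, for general $p$ and general measures.

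The variance identity in Lemma 1 is the usual one for kernel mean embeddings (Gretton et al., 2012). For $p=1$ we follow Ambrosio et al. (2019) and Bobkov & Ledoux (2021) in estimating a truncated flow in $L^2$. We replace their heat kernel and Fourier series by Sobolev's classical representation of a function as an integral of its gradient over a cone. What we add to these tools is the choice of weights that fits them to the persistence constraint.

The bound (1.1) is used by Cao & Monod (2022). Häberle et al. (2023) study wavelet estimators for the same loss. Pegoraro & Beraha (2026) treat a regression problem for finite weighted measures, with a logarithmic factor at $p=1$. We have not found the exceptions (1.2) recorded in the literature.

## 2. Background

**Persistence diagrams (PDs).** Write $\Omega=\{(t_1,t_2):t_2>t_1\}$, let $\partial\Omega$ be the diagonal, and set $\overline\Omega=\Omega\cup\partial\Omega$. A PD is a locally finite sum of Dirac masses on $\Omega$. We use orthonormal coordinates $x=(a,h)$, where $a$ runs along the diagonal and $h=h(x)=\|x-\partial\Omega\|$. The *total persistence* of a Radon measure $\mu$ on $\Omega$ is $\mathrm{Pers}_q(\mu)=\int h^q\,d\mu$.

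**Metrics for PDs.** A measure $\pi$ on $\overline\Omega\times\overline\Omega$ is an *admissible plan* between $\mu$ and $\nu$ if its two marginals, restricted to $\Omega$, are $\mu$ and $\nu$. One sets

$$
\mathrm{OT}_p^p(\mu,\nu)=\inf_{\pi\text{ admissible}}\int\|x-y\|^p\,d\pi(x,y).
$$

Then $\mathrm{OT}_p$ is a metric on measures with finite $\mathrm{Pers}_p$ (Figalli & Gigli, 2010; Divol & Lacombe, 2021b).

For $p=1$ we use Kantorovich–Rubinstein duality. If $\mu,\nu$ are finite with bounded support, then

$$
\mathrm{OT}_1(\mu,\nu)=\sup\Big\{\int f\,d(\mu-\nu)\ :\ f \text{ is 1-Lipschitz on }\overline\Omega,\ f=0\text{ on }\partial\Omega\Big\}. \tag{2.1}
$$

This is the classical duality (Villani, 2009, Ch. 5) for the metric $\min(\|x-y\|,h(x)+h(y))$, once the diagonal is collapsed to a point and mass is added there to equalize the totals. See also Bubenik & Elchesen (2024).

**Expected persistence diagrams.** If $\mu$ has law $P$, its EPD is the measure $\mathbf E(P):A\mapsto\mathbb E[\mu(A)]$. Given independent $\mu_1,\dots,\mu_n$ of law $P$, the *empirical EPD* is $\overline\mu_n=\frac1n\sum_i\mu_i$.

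## 3. Minimax rates for the empirical EPD

In our coordinates, the box of Divol and Lacombe is $A_L=[-L/2,L/2]\times[0,L]$. Let $\mathcal M^q_{L,M}$ consist of the measures on $\Omega$ carried by $A_L$ with $\mathrm{Pers}_q\le M$, and let $\mathcal P^q_{L,M}$ be the set of laws on $\mathcal M^q_{L,M}$. These measures may have infinite mass when $q>0$. Constants $c,C>0$ depend only on $p$ and $q$.

**Theorem 1.** *Let $1\le p<\infty$, $0\le q<p$ and $P\in\mathcal P^q_{L,M}$. For every $n\ge1$,*

$$
\mathbb E\big[\mathrm{OT}_p^p(\overline\mu_n,\mathbf E(P))\big]\le C\,ML^{p-q}\rho_n,
$$

*where $\rho_n$ is given by the following table.*

| | $p-q>\frac12$ | $p-q=\frac12$ | $p-q<\frac12$ |
|---|---|---|---|
| $p>1$ | $n^{-1/2}$ | $\sqrt{\log(2n)}\,n^{-1/2}$ | $n^{-(p-q)}$ |
| $p=1$ | $\sqrt{\log(2n)}\,n^{-1/2}$ | $\log(2n)\,n^{-1/2}$ | $n^{-(p-q)}$ |

Each of the four entries without $\sqrt{\log(2n)}$ implies (1.1). The other two are the cases (1.2). There the right-hand side of (1.1) is $O(n^{-1/2})$, and the next statement contradicts it.

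**Proposition 2.** *If $(p,q)$ satisfies (1.2), then for all $n\ge4$,*

$$
\sup_{P\in\mathcal P^q_{L,M}}\mathbb E\big[\mathrm{OT}_p^p(\overline\mu_n,\mathbf E(P))\big]\ge c\,ML^{p-q}\sqrt{\frac{\log n}{n}}.
$$

**Remark 1.** The discrepancy comes from the estimate of the quantity $U$ in the original proof (arXiv version). The sum $\sum_{k<\log_2n}2^{k(q+1/2-p)}$ has order $\log n$ when $p-q=1/2$. Moreover, when $p=1$, the factor $b_J\asymp\log n$ multiplies $n^{-1/2}$ as well as $n^{q-p}$. At $(p,q)=(1,1/2)$ both effects occur, and that argument gives only $(\log n)^2/\sqrt n$. Theorem 1 shows that (1.1) nevertheless holds at this point.

We finally compare $\overline\mu_n$ with arbitrary estimators.

**Proposition 3.** *Let $\sigma\in\mathcal M^q_{L,M}$ have mass $m$ and be carried by $\{h\ge d\}$, with $d>0$. Let $P_\theta$ be the law of the measure equal to $\sigma$ with probability $\theta$, and to $0$ otherwise. Every estimator $\hat\mu_n$ satisfies*

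$$
\sup_{\theta\in[0,1]}\mathbb E\big[\mathrm{OT}_p^p(\hat\mu_n,\mathbf E(P_\theta))\big]\ge c\,m\,d^{\,p}\,n^{-1/2}.
$$

Taking $\sigma=ML^{-q}\delta_x$ with $h(x)=L$ gives the minimax lower bound $cML^{p-q}n^{-1/2}$ of Divol & Lacombe (2021a, Theorem 2). Hence $\overline\mu_n$ is minimax when $p>\max(1,q+1/2)$. Taking a small smooth bump for $\sigma$ shows that smoothness of the EPD does not improve the order $n^{-1/2}$. We do not decide whether $\overline\mu_n$ is minimax for the remaining exponents.

## 4. Conclusion

The convergence rate of the empirical EPD follows from one variance bound, applied to a greedy matching or to a flow on a cone. Treating all scales together shortens the proof, and it also gives the exact logarithmic factor in the two cases where the published statement needs correction.

# Supplementary Material

## A. Proof of Theorem 1

Dilate the plane by $1/(2L)$, multiply all masses by $(2L)^q/M$, and translate along the diagonal. This divides $\mathrm{OT}_p^p$ by $M(2L)^{p-q}$. We may therefore assume that the $\mu_i$, and hence $\overline\mu_n$ and $\mathbf E(P)$, belong to

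$$
\mathcal N_q=\Big\{\mu\text{ carried by }S=(0,1]^2\ :\ \int h^q\,d\mu\le1\Big\}.
$$

Fix $\varepsilon=2^{-J}$, where $J$ is the integer with $n<2^J\le2n$. Every $\mu\in\mathcal N_q$ is finite on $\{h>\varepsilon\}$ and satisfies

$$
\int\min(h,\varepsilon)^p\,d\mu\le\varepsilon^{p-q}\int h^q\,d\mu\le\varepsilon^{p-q}. \tag{A.1}
$$

The first lemma is the only probabilistic step.

**Lemma 1.** *Let $(Z,dz)$ be a finite measure space. Let $K:S\times Z\to\mathbb R^k$ be bounded, measurable, and zero when $h(x)\le\varepsilon$. Put $K\mu(z)=\int K(x,z)\,d\mu(x)$. Suppose that a weight $w:Z\to(0,\infty)$ satisfies*

$$
\int_Z\|K(x,z)\|^2w(z)\,dz\le B\,h(x)^{2q}\ \ \text{for all }x\in S,\qquad \int_Z\frac{dz}{w(z)}\le W.
$$

*Then $\ \mathbb E\int_Z\|K\overline\mu_n-K\mathbf E(P)\|\,dz\le\sqrt{BW/n}$.*

*Proof.* Let $H=L^2(w\,dz;\mathbb R^k)$. By Minkowski's inequality, $\|K\mu_i\|_H\le\int\sqrt B\,h^q\,d\mu_i\le\sqrt B$. The vectors $K\mu_i$ are independent with mean $K\mathbf E(P)$, so $\mathbb E\|K\overline\mu_n-K\mathbf E(P)\|_H^2\le B/n$. Finally, Cauchy–Schwarz gives $\int_Z\|F\|\,dz\le\sqrt W\,\|F\|_H$ for every $F\in H$. ∎

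For each $r\in\{\frac12,\frac14,\dots,\varepsilon\}$, consider the squares

$$
Q=(kr,(k+1)r]\times(ir,(i+1)r],\qquad 0\le k<1/r,\quad 1\le i<1/r.
$$

We call $r_Q=r$ the *side* of $Q$ and $i_Q=i$ its *row*. The row $i=0$, which touches the diagonal, is left out. Let $\mathcal Q$ be the family of all these squares.

**Lemma 2.** *For $\mu,\nu\in\mathcal N_q$,*

$$
\mathrm{OT}_p^p(\mu,\nu)\le3^p\Big(2\varepsilon^{p-q}+\sum_{Q\in\mathcal Q}r_Q^p\,|\mu(Q)-\nu(Q)|\Big).
$$

*Proof.* Send the mass of both measures in $\{h\le\varepsilon\}$ straight to the diagonal. Then visit the squares from smallest to largest. In each square $Q$, match as much as possible of the unused mass of $\mu$ with the unused mass of $\nu$. If $i_Q=1$, send the leftover straight to the diagonal. Otherwise it waits for the dyadic parent of $Q$, which belongs to $\mathcal Q$. The squares of row 1 cover $S\cap\{h>\varepsilon\}$, so this defines an admissible plan.

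Proper subsquares of $Q$ have row at least 2. Thus, until $Q$ is visited, its mass is used only by matches inside $Q$, and these consume equal amounts of $\mu$ and $\nu$. The leftover of $Q$ therefore has mass $|\mu(Q)-\nu(Q)|$.

Any part of this leftover that is sent to the diagonal from $Q$, or matched in the parent of $Q$, travels at most $2\sqrt2\,r_Q\le3r_Q$. This accounts for the sum in the statement. It covers all transport except the initial step and the matches in squares of side $\varepsilon$. In those, a point travels at most $\sqrt2\min(h,\varepsilon)$, and (A.1) bounds the cost. ∎

The next lemma is needed only when $p=1$ and $q\le1/2$. Let $Z=(-1,1)\times(0,1)$, with Lebesgue measure. For $x\in S$ and $z\in Z$, define

$$
K(x,z)=\frac{(\theta,1)}{t}\quad\text{if }z=x-t(\theta,1)\text{ with }0<\theta<1,\ \varepsilon<t<h(x), \tag{A.2}
$$

and $K(x,z)=0$ otherwise. This truncated cone lies in $Z$, and on it $dz=t\,dt\,d\theta$.

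**Lemma 3.** *Let $p=1$. For $\mu,\nu\in\mathcal N_q$ and $K$ as in (A.2),*

$$
\mathrm{OT}_1(\mu,\nu)\le3\varepsilon^{1-q}+\int_Z\|K\mu-K\nu\|\,dz.
$$

*Proof.* Send the mass in $\{h\le\varepsilon\}$ to the diagonal, and apply (2.1) to the finite measures that remain. Let $f$ be 1-Lipschitz and zero on the diagonal, and let $h(x)>\varepsilon$. By Rademacher's and Fubini's theorems, we may integrate $\nabla f$ along almost every ray of the cone:

$$
\int_Z\nabla f(z)\cdot K(x,z)\,dz=\int_0^1\!\!\int_\varepsilon^{h(x)}\nabla f\big(x-t(\theta,1)\big)\cdot(\theta,1)\,dt\,d\theta=\int_0^1f\big(x-\varepsilon(\theta,1)\big)\,d\theta .
$$

The right-hand side is within $\sqrt2\,\varepsilon$ of $f(x)$. Integrating against $\mu-\nu$ on $\{h>\varepsilon\}$ and using $\|\nabla f\|\le1$, we get

$$
\mathrm{OT}_1(\mu,\nu)\le\sqrt2\int\min(h,\varepsilon)\,d(\mu+\nu)+\int_Z\|K\mu-K\nu\|\,dz.
$$

Now apply (A.1). ∎

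*Proof of Theorem 1.* Write $\Delta_n=\mathbb E[\mathrm{OT}_p^p(\overline\mu_n,\mathbf E(P))]$.

**Case $q>1/2$.** Let $s=q+1/2$, so that $1<s<2q$. In Lemma 1, take $Z=\mathcal Q$ with counting measure, and

$$
K(x,Q)=r_Q^p\,\mathbf 1_Q(x),\qquad w(Q)=r_Q^{2q-2p}\,i_Q^{\,s}.
$$

A point $x$ lies in at most one square of each side $r$, and that square has $1\le i_Q<h(x)/r$. Summing over dyadic $r$ and using $s<2q$,

$$
\sum_QK(x,Q)^2w(Q)\le\sum_{r<h(x)}r^{2q}\Big(\frac{h(x)}r\Big)^s\le C\,h(x)^{2q}.
$$

Each row of side $2^{-j}$ contains $2^j$ squares, and $\sum_ii^{-s}<\infty$. Hence

$$
\sum_Q\frac1{w(Q)}\le C\sum_{j=1}^J2^{j(1-2(p-q))}.
$$

Lemmas 1 and 2 now give

$$
\Delta_n\le Cn^{-(p-q)}+C\Big(\frac1n\sum_{j=1}^J2^{j(1-2(p-q))}\Big)^{1/2}.
$$

The sum is $O(1)$ if $p-q>1/2$, equals $J$ if $p-q=1/2$, and is $O(n^{1-2(p-q)})$ if $p-q<1/2$. These give the stated rates.

**Case $q\le1/2$, $p>1$.** Since $h\le1$ on $S$, we have $\mathcal N_q\subset\mathcal N_{p/2}$. The first case, with $p/2>1/2$ in place of $q$, gives $\Delta_n\le Cn^{-1/2}$.

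**Case $q\le1/2$, $p=1$.** In Lemma 1, take the kernel (A.2) and $w(z)=(h(z)+\varepsilon)^{2q}$. On the cone of $x$ we have $w\le h(x)^{2q}$ and $\|K\|^2\le2/t^2$. So we may take

$$
B=2\int_\varepsilon^1\frac{dt}t\le2\log(2n),\qquad W=2\int_0^1\frac{du}{(u+\varepsilon)^{2q}}.
$$

Here $W\le C$ if $q<1/2$, and $W\le C\log(2n)$ if $q=1/2$. Lemmas 1 and 3 give $\Delta_n\le3n^{-(1-q)}+\sqrt{BW/n}$, which completes the proof. ∎

## B. Proofs of the lower bounds

Nothing in this section is used in the proof of Theorem 1.

*Proof of Proposition 2.* By scaling, assume $L=M=1$. Both examples are then laws on ordinary diagrams.

**Case $p=1$, $q<1/2$.** Let $\mu=\delta_X$, with $X$ uniform on $U=[0,\frac12]\times[\frac12,1]$. An admissible plan between two probability measures on $U$ sends some mass $m$ to the diagonal and takes the same mass from it. This costs at least $m$. Matching these two pieces directly costs at most $m\operatorname{diam}(U)\le m$. So $\mathrm{OT}_1$ equals the Wasserstein distance $W_1$ for such measures.

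By the theorem of Ajtai et al. (1984), the expected $W_1$ distance between the empirical measures of two independent uniform $n$-samples of a fixed square is at least $c\sqrt{\log n/n}$. By the triangle inequality, the expected distance from one of them to the uniform law is at least half of this. That is the claim.

**Case $p>1$, $q=p-1/2$.** Let $N=\lfloor\frac12\log_2n\rfloor\ge1$. For $1\le j\le N$ and $1\le k\le2^j$, set

$$
x_{j,k}=\big(k2^{-j}-\tfrac12,\ 2^{-j}\big),\qquad m_j=\lfloor2^{jq}\rfloor\ge\tfrac12\,2^{jq},\qquad\theta_j=\frac{2^{-j}}N.
$$

Let $\mu=m_j\delta_{x_{j,k}}$ with probability $\theta_j$. These probabilities sum to 1, and $\mathrm{Pers}_q(\mu)\le1$. Let $Y_{j,k}$ be the number of observations located at $x_{j,k}$, minus its mean $n\theta_j$.

The point $x_{j,k}$ is at distance at least $2^{-j-1}$ from the other points and from the diagonal. Any excess mass there must travel at least that far, so

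$$
\mathrm{OT}_p^p(\overline\mu_n,\mathbf E(P))\ge\sum_{j,k}2^{-(j+1)p}\,\frac{m_j}n\,(Y_{j,k})_+.
$$

The centered binomial variable $Y=Y_{j,k}$ has variance $v\ge n\theta_j/2\ge2^N/(2N)\ge1$, and $\mathbb EY^4\le v+3v^2\le4v^2$. Hölder's inequality gives

$$
\mathbb EY_+=\tfrac12\mathbb E|Y|\ge\frac{(\mathbb EY^2)^{3/2}}{2(\mathbb EY^4)^{1/2}}\ge\frac{\sqrt v}4.
$$

Since $p-q=1/2$, the risk is at least

$$
c\sum_{j=1}^N2^j\,2^{-j/2}\sqrt{\frac{\theta_j}n}=c\sqrt{\frac Nn}.
$$

Finally, $N\ge\frac14\log_2n$. ∎

*Proof of Proposition 3.* We use Le Cam's two-point method, with $\theta_\pm=\frac12\pm\frac1{4\sqrt n}$. The two EPDs are $\theta_\pm\sigma$. Any admissible plan between them sends mass at least $m/(2\sqrt n)$ to the diagonal, so $\mathrm{OT}_p^p(\theta_+\sigma,\theta_-\sigma)\ge md^p/(2\sqrt n)$. By the triangle inequality, every value of $\hat\mu_n$ satisfies

$$
\mathrm{OT}_p^p(\hat\mu_n,\theta_+\sigma)+\mathrm{OT}_p^p(\hat\mu_n,\theta_-\sigma)\ge2^{-p}\,m\,d^{\,p}\,n^{-1/2}. \tag{B.1}
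$$

The Kullback–Leibler divergence between the two laws of the sample is at most

$$
\frac{n(\theta_+-\theta_-)^2}{\theta_-(1-\theta_-)}\le\frac43.
$$

By Pinsker's inequality, the minimum of these two laws has mass at least $1-\sqrt{2/3}$. Integrating (B.1) against this minimum bounds the sum of the two risks from below by $c\,md^pn^{-1/2}$. ∎
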